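\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Des}{\mathit{Des}_A}
\newcommand{\des}{\mathit{des}_A}
\newcommand{\maj}{\mathit{maj}_A}
\newcommand{\nneg}{\mathit{neg}}
\newcommand{\fdes}{\mathit{fdes}}
\newcommand{\fmaj}{\mathit{fmaj}}
\newcommand{\ndes}{\mathit{ndes}}
\newcommand{\nmaj}{\mathit{nmaj}}
\newcommand{\df}{\stackrel{\rm def}{=}}

\begin{document}

\begin{center}
{\Large\bf A Periodic Word and the Carlitz Identity\\[2pt]
for the Hyperoctahedral Group}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the Adin--Brenti--Roichman
identity for the flag descent number and flag major index on $B_n$.
Both sides count the occurrences of signed permutations as subwords of
one periodic word.
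\end{abstract}

\section{Introduction}

The joint distribution of descent number and major index over the
symmetric group $S_n$ is described by a classical identity, which goes
back to MacMahon \cite{MM} and bears the name of Carlitz \cite{Ca}.
Foata asked for a counterpart on the hyperoctahedral group $B_n$. Adin,
Brenti and Roichman \cite{ABR} found two, one for the {\it negative}
statistics $(\ndes,\nmaj)$ and one for the {\it flag} statistics
$(\fdes,\fmaj)$. The first follows quickly from Carlitz's identity. The
second (Theorem~\ref{main} below) is the principal result of \cite{ABR}.
It is proved there by deriving a recursion from the insertion of
$\pm n$ and matching it with Gessel's recursion for $S_n$.

Several other approaches are now available. They use coinvariant algebras
\cite{ABR2}, the MacMahon Verfahren for signed words \cite{FH}, lattice
points in cones \cite{BB}, and colored quasisymmetric functions
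\cite{Mo}. The most elementary ones that we know are the following two.
Lai and Petersen \cite{LP} track the effect of negating a prefix of a
signed permutation, and so reduce the theorem to Carlitz's identity.
Lin \cite{Lin} handles flag descents, also for multisets, by a double
count of {\it flag barred permutations}. These adapt the barred
permutations of Gessel \cite{Ge}, and were extended to more colors in
\cite{DHS}.

\smallskip

Our aim in this note is a simpler proof. We write the letters
$-n,\ldots,-1,1,\ldots,n$ over and over, and count in two ways the
subwords that are signed permutations. The proof needs no lemma and no
quoted result, not even Carlitz's identity. It has no induction, no
sorting procedure, and no division into cases by sign or parity.

The double count belongs to the tradition of MacMahon and Gessel, and its
closest relatives are \cite{Lin} and \cite{FH}. We do not claim that the
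correspondence behind it is new. The simplification is that, inside a
fixed word, this correspondence no longer has to be constructed or
inverted. It is also folklore that a permutation with $d$ descents fits
into $d+1$ copies of $12\cdots n$; see \cite{EV} for a survey of words
containing all permutations.

\smallskip

Section 2 fixes notation. Section 3 contains the proof
(Theorem~\ref{main}) and compares it with the earlier ones. In Section 4
we note that the same lines prove Carlitz's identity and its colored
versions (Proposition~\ref{col}), and we recover the identity for the
negative statistics (Corollary~\ref{neg}).

\section{Notation and Definitions}

Throughout, $n$ is a positive integer, $[n]\df\{1,\ldots,n\}$,
${\bf N}\df\{0,1,2,\ldots\}$, and $[r+1]_q\df 1+q+\cdots+q^r$. The symbol
$\chi(P)$ stands for $1$ if the statement $P$ holds and for $0$ if it
fails. All series lie in ${\bf Z}[q][[t]]$.

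We regard $B_n$ as the set of words $\pi=[\pi(1),\ldots,\pi(n)]$ in the
letters $\pm1,\ldots,\pm n$ in which each absolute value occurs exactly
once, and $S_n$ as the set of those with no negative letter. For
$\pi\in B_n$ put
\[
\Des(\pi)\df\{i\in[n-1]:\ \pi(i)>\pi(i+1)\}.
\]
Let $\des(\pi)$ be the size of this set, $\maj(\pi)$ the sum of its
elements, and $\nneg(\pi)$ the number of negative letters of $\pi$. The
{\it flag descent number} and the {\it flag major index} are
\begin{align*}
\fdes(\pi)&\df 2\,\des(\pi)+\chi(\pi(1)<0),\\
\fmaj(\pi)&\df 2\,\maj(\pi)+\nneg(\pi).
\end{align*}
For example, $\pi=[-2,3,1]$ has $\Des(\pi)=\{2\}$, $\fdes(\pi)=3$ and
$\fmaj(\pi)=5$.

These are the formulas used in the proofs of \cite{ABR}, with letters
compared as integers. The original definition of $\fmaj$ by generators
\cite{AR} gives the same formula, but for the order
$-1<\cdots<-n<1<\cdots<n$. Our proof applies unchanged to either order,
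provided that the same one is used for both statistics.

\section{The Flag Statistics}

\subsection{The Periodic Word}

Let $W$ be the increasing word $-n,\ldots,-1,1,\ldots,n$, and let
\[
\Omega\df\cdots W\,W\,W .
\]
Number the copies of $W$ by $0,1,2,\ldots$ from the right, and give the
letter $a$ in copy $c$ the {\it level} $2c+\chi(a<0)$. Thus the levels
simply number the half-copies from the right, and each level contains
exactly one letter of each absolute value.

A {\it selection} is a set of $n$ places in $\Omega$ whose letters have
distinct absolute values. Its {\it weight} is $t^hq^s$, where $h$ is the
highest of its $n$ levels and $s$ is their sum. For example, if $n=3$
then the boxed selection in
\[
\cdots\quad
\underbrace{-3\ \ \boxed{-2}\ \ {-1}}_{\text{level }3}\quad
\underbrace{1\ \ 2\ \ \boxed{3}}_{\text{level }2}\quad
\underbrace{-3\ \ {-2}\ \ {-1}}_{\text{level }1}\quad
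\underbrace{\boxed{1}\ \ 2\ \ 3}_{\text{level }0}
\]
spells $[-2,3,1]$ and has weight $t^3q^5$.

\subsection{Main Theorem}

\begin{thm}[{\cite[Theorem 4.2]{ABR}}]
\label{main}
For every $n\ge1$,
\[
\sum_{r\ge0}[r+1]_q^n\,t^r=
\frac{\displaystyle\sum_{\pi\in B_n}t^{\fdes(\pi)}q^{\fmaj(\pi)}}
{\displaystyle(1-t)\prod_{i=1}^n(1-t^2q^{2i})} .
\]
\end{thm}

\noindent{\bf Proof.}
Let $F$ be the sum of the weights of all selections. A selection is a
free choice of one level for each of the $n$ absolute values. Hence the
sum of $q^s$ over the selections with $h\le r$ is $[r+1]_q^n$, and the
left-hand side equals $F/(1-t)$.

On the other hand, each selection, read from left to right, spells some
$\pi\in B_n$. Fix $\pi$, take $\pi(i)$ from copy $c_i$, and put
$c_{n+1}=0$. Since $W$ is increasing, the chosen letters stand in the
order $\pi(1),\ldots,\pi(n)$ if and only if
\begin{equation}
\label{gap}
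c_i=c_{i+1}+\chi(i\in\Des(\pi))+m_i\qquad(i\in[n])
\end{equation}
with $m_1,\ldots,m_n\in{\bf N}$. Adding these equations, first as they
are and then with the $i$-th multiplied by $i$, gives
$c_1=\des(\pi)+\sum m_i$ and $\sum c_i=\maj(\pi)+\sum im_i$. The
leftmost letter has the highest level, so
\begin{align*}
h&=2c_1+\chi(\pi(1)<0)=\fdes(\pi)+2\textstyle\sum m_i,\\
s&=2\textstyle\sum c_i+\nneg(\pi)=\fmaj(\pi)+2\sum im_i .
\end{align*}
Summing $t^hq^s$ over all $\pi$ and all $m_1,\ldots,m_n$ yields
\[
F=\sum_{\pi\in B_n}t^{\fdes(\pi)}q^{\fmaj(\pi)}
\prod_{i=1}^n\frac1{1-t^2q^{2i}} . \qquad\Box
\]

\subsection{Relation to Earlier Proofs}

The proof shows that $\fdes(\pi)$ and $\fmaj(\pi)$ are the highest level
and the total level of the rightmost occurrence of $\pi$ in $\Omega$,
the one with all $m_i=0$. The individual levels of that occurrence are
the statistics $f_i(\pi)$ of \cite{ABR2}.

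The passage from the levels of the absolute values to
$(\pi,m_1,\ldots,m_n)$ is a signed MacMahon Verfahren (cf.\ \cite{FH}).
To define it directly, one reads signs from parities, sorts with a rule
for ties, subtracts the descents, and checks that these steps can be
reversed. If instead one erases the unselected letters and draws bars
between the levels, one obtains, up to conventions, the flag barred
permutations of \cite{Lin,DHS}. To start from those, one prescribes how
many bars each gap may hold, and of which parity, and then checks that
letters dropped between bars can be legally signed and ordered in exactly
one way. In $\Omega$ the letters are already signed and ordered, and both
counts run over the same set by definition. The only thing left to check
is (\ref{gap}), which is the same condition for all signs.

The argument of \cite{LP} is of a different kind. It uses a lemma with
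four cases for a single prefix, a second lemma to iterate the first, the
order $-1<\cdots<-n$ on the negative letters, and finally Carlitz's
identity. In return it gives a bijection for the equidistribution in
Corollary~\ref{neg}, which we do not attempt here.

\section{Consequences}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Other Numbers of Colors}

Fix $k\ge1$, and provide each value $j\in[n]$ in the colors
$0,\ldots,k-1$. Order these $kn$ letters linearly, in any way such that a
letter of higher color is smaller than a letter of lower color. Let
$G_{k,n}$ be the set of words in which each value occurs exactly once.
For $\pi\in G_{k,n}$ define $\des$ and $\maj$ by this order, and let
$e_i(\pi)$ be the color of $\pi(i)$. The next identity is Carlitz's for
$k=1$, and is due to Bagno and Biagioli \cite{BaBi} for general $k$.

\begin{pro}
\label{col}
For all $k,n\ge1$,
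\[
\sum_{r\ge0}[r+1]_q^n\,t^r=
\frac{\displaystyle\sum_{\pi\in G_{k,n}}
t^{k\,\des(\pi)+e_1(\pi)}\,q^{k\,\maj(\pi)+\sum_i e_i(\pi)}}
{\displaystyle(1-t)\prod_{i=1}^n(1-t^kq^{ki})} .
\]
\end{pro}

\noindent{\bf Proof.}
Let $W$ list the $kn$ letters increasingly, and give a letter of color
$e$ in copy $c$ the level $kc+e$. The levels again weakly decrease from
left to right, and each contains every value once. The proof of
Theorem~\ref{main} now applies, with $h=kc_1+e_1(\pi)$ and
$s=k\sum c_i+\sum e_i(\pi)$. $\Box$

\subsection{The Negative Statistics}

For $\pi\in B_n$ let $J(\pi)$ be the set of absolute values of the
negative letters of $\pi$. The negative statistics of \cite{ABR} are
\[
\ndes(\pi)\df\des(\pi)+|J(\pi)|,\qquad
\nmaj(\pi)\df\maj(\pi)+\sum_{j\in J(\pi)}j .
\]

\begin{cor}[{\cite[Theorems 3.2 and 4.4, Corollary 4.5]{ABR}}]
\label{neg}
For every $n\ge1$,
\begin{align*}
\sum_{\pi\in B_n}t^{\fdes(\pi)}q^{\fmaj(\pi)}
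&=\prod_{i=1}^n(1+tq^i)\cdot\sum_{u\in S_n}t^{\des(u)}q^{\maj(u)}\\
&=\sum_{\pi\in B_n}t^{\ndes(\pi)}q^{\nmaj(\pi)} .
\end{align*}
In particular, Theorem~\ref{main} also holds with $(\ndes,\nmaj)$ in
place of $(\fdes,\fmaj)$.
\end{cor}

\noindent{\bf Proof.}
For the first equality, compare Theorem~\ref{main} with the case $k=1$
of Proposition~\ref{col}. For the second we follow \cite{ABR}. Let
$u\in S_n$ have its letters in the same relative order as those of $\pi$.
The set $J(\pi)$ says which letters occur in $\pi$, and $u$ says how they
are arranged. So $\pi\mapsto(J(\pi),u)$ is a bijection from $B_n$ to the
pairs consisting of a subset of $[n]$ and an element of $S_n$. Since
$\Des(\pi)=\Des(u)$,
\[
t^{\ndes(\pi)}q^{\nmaj(\pi)}
=t^{\des(u)}q^{\maj(u)}\prod_{j\in J(\pi)}tq^j ,
\]
and it remains to sum over all pairs. $\Box$

\end{document}
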